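\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Classification of pseudo-symmetric Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Riemannian manifold is pseudo-symmetric in the sense of Deszcz if $R\cdot R=L\,Q(g,R)$ for a function $L$. For $L=0$ its local structure is given by a theorem of Szab\'o. This structure is determined here for arbitrary $L$ in all dimensions $n\ge4$. If $L$ is not constant, then the metric belongs to one of three families, one of which exists only for $n=4$. If $L$ is constant, then the manifold is a multiply warped product over a space form whose fibres are space forms, symmetric spaces, Sasakian space forms or spaces of conullity two. The complete manifolds with constant $L>0$ and the Einstein manifolds are classified as a consequence.
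\end{abstract}

\section{Introduction and the results}

Let $(M,g)$ be a Riemannian manifold of dimension $n$ with curvature tensor $R$. We write $\ip XY=g(X,Y)$ and $(X\wedge Y)Z=\ip YZX-\ip XZY$. The tensor $I(X,Y)=X\wedge Y$ is the curvature tensor of the unit sphere. The manifold is called \emph{pseudo-symmetric} \cite{Deszcz} if at each point there is a number $L$ such that
\begin{equation}\label{ps}
R(X,Y)\cdot R=L\,(X\wedge Y)\cdot R\qquad\text{for all }X,Y,
\end{equation}
where endomorphisms act on tensors as derivations. The function $L$ is unique and smooth on the open set $\mathcal U$ of points at which $R$ is not a multiple of $I$. If \eqref{ps} holds with a constant $L$, then $M$ is \emph{of constant type} $L$. Pseudo-symmetric spaces arose in the study of geodesic mappings and of umbilical submanifolds. They include the Schwarzschild metric and have a large literature, see the surveys \cite{Deszcz,DGHPZ,HV}.

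For $L=0$ one gets the semi-symmetric spaces. Szab\'o \cite{Szabo} proved that on a dense open set they are locally products of symmetric spaces, real cones, K\"ahlerian cones and spaces of conullity two. For other $L$, classification results were known only in special cases. If $n=3$, then \eqref{ps} just means that the Ricci tensor has a multiple eigenvalue, and the spaces of constant type are studied in \cite{KS} and \cite[Chapter 11]{BKV}. In higher dimensions there are results for Euclidean hypersurfaces and K\"ahler manifolds \cite{DDV}, for conformally flat spaces of constant type \cite{Cal}, and for various warped products \cite{DGHPZ}. Sasakian space forms are known to be pseudo-symmetric \cite{BDV}. Here we solve the problem for all $n\ge4$ without additional assumptions.

Let $c\in\Real$. We call a Riemannian manifold $(F,g_F)$ a \emph{$c$-factor} if it is of one of the following kinds:
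\begin{itemize}
\item[(a)] $\dim F\ge3$ and $F$ has constant curvature different from $c$;
\item[(b)] $c=0$ and $F$ is an irreducible non-flat locally symmetric space;
\item[(c)] $c>0$, $\dim F\ge5$, and $(F,c\,g_F)$ is a Sasakian manifold of constant $\varphi$-sectional curvature different from $1$;
\item[(d)] $F$ has \emph{$c$-conullity two}, i.e. the subspace $\{X\mid R(X,\cdot)=c\,X\wedge\cdot\,\}$ has codimension two at each point.
\end{itemize}

\begin{theorem}\label{main}
Let $(M,g)$ be a pseudo-symmetric Riemannian manifold of dimension $n\ge4$. Then each point of a dense open subset of $M$ has a neighbourhood on which $g$ is of one of the following forms.
\begin{itemize}
\item[\rm(I)] $g=u^{-2}|dx|^2$ on a domain of $\Real^n$, where $u>0$ is the envelope of a family of polynomials $q_t(x)=p_2(t)|x|^2+p_1(t)\cdot x+p_0(t)$. This means that $u(x)=q_{t(x)}(x)$, where $\partial_tq_t(x)=0$ and $\partial_t^2q_t(x)\ne0$ at $t=t(x)$.
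\item[\rm(II)] $g=(u_1+u_2)^{-2}(g_1+g_2)$ on a domain of $M_1\times M_2$. Each $(M_i,g_i)$ is a surface or a space of constant curvature of dimension at least $3$, and $u_i$ is a function on $M_i$ whose Hessian is pointwise proportional to $g_i$.
\item[\rm(III)] $n=4$, $g$ is Einstein, and for a suitable orientation $W^-=0$ while $W^+$ has exactly two distinct eigenvalues at each point.
\item[\rm(IV)] $g=g_N+\sigma_1^2g_1+\dots+\sigma_k^2g_k$ on $N\times F_1\times\dots\times F_k$, $k\ge0$. Here $N$ is a point, an interval or a space of constant curvature $L$, the $\sigma_i$ are positive functions on $N$ with
\begin{equation}\label{sigma}
\Hess\sigma_i=-L\sigma_ig_N,\qquad \ip{d\sigma_i}{d\sigma_j}+L\sigma_i\sigma_j=0\quad(i\ne j)
\end{equation}
for a constant $L$, and $(F_i,g_i)$ is a $c_i$-factor for the constant $c_i=|d\sigma_i|^2+L\sigma_i^2$.
\end{itemize}
Conversely, all these metrics are pseudo-symmetric. If $M$ is of constant type $L$, then {\rm(IV)} alone suffices, with the same $L$.
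\end{theorem}

\begin{proposition}\label{complete}
Let $(M,g)$ be a connected complete pseudo-symmetric manifold of constant type $L>0$ and dimension $n\ge4$. Then either $M$ has constant curvature, or $(M,Lg)$ is locally a Sasakian space form.
\end{proposition}

In the second case, by \cite{Tanno}, the universal covering is a Berger sphere, a Heisenberg group or a homogeneous line bundle over a complex hyperbolic space.

The metrics (I) are the spaces of quasi-constant curvature of \cite{CY}. The metrics (III) are the self-dual Einstein Hermitian surfaces with nowhere vanishing $W^+$. They are conformally K\"ahler \cite{Der}, and their local form is found in \cite{AG}. For $L=0$ the class (IV) gives Szab\'o's theorem, the real and K\"ahlerian cones being the cones over the factors (a) and (c).

The theorem has the following consequences.

\begin{corollary}\label{schur}
Let $M$ be pseudo-symmetric, $n\ge4$ and $x\in M$. Suppose that $R_x$ is not invariant under any conjugate of $\mathrm{SO}(p)\times\mathrm{SO}(n-p)$, $1\le p<n$, nor, if $n=4$, under any conjugate of $\mathrm U(2)$ in $\mathrm O(4)$. Then $L$ is constant near $x$.
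\end{corollary}

\begin{corollary}\label{einstein}
Let $M$ be a connected pseudo-symmetric manifold with $\Ric=\Lambda g$ and $n\ge5$. Then either $M$ is locally symmetric, or on a dense open set $g$ is locally a Schwarzschild--Tangherlini metric
$$\frac{dr^2}{\phi}+\phi\,dt^2+r^2g_\kappa,\qquad \phi=\kappa-\frac{\Lambda r^2}{n-1}-\frac{\mu}{r^{n-3}},\quad \mu\ne0,$$
where $g_\kappa$ has constant curvature $\kappa$.
\end{corollary}

As in Szab\'o's theorem, the factors (d) are given by a pointwise condition and not by a normal form. They depend on arbitrary functions: for example, every hypersurface with shape operator of rank two in a space of constant curvature $c$ is such a factor. Their finer study is the subject of \cite{BKV,GG}.

\section{Proof of Theorem \ref{main}}

It is enough to find, inside any non-empty open set, a smaller one on which $g$ has one of the listed forms. We therefore shrink $M$ freely. The interior of $M\setminus\mathcal U$ has constant curvature, which is (IV) with $k=0$. So we may assume that either $L$ is constant, or $M=\mathcal U$ and $\lambda=dL$ has no zeros. Put
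$$A=R-L\,I.$$
Since $I$ is annihilated by all skew-symmetric endomorphisms, \eqref{ps} is equivalent to $A(X,Y)\cdot A=0$.

\step{Step 1. The tensor $A$.}
An algebraic curvature tensor with $A(X,Y)\cdot A=0$ is the curvature tensor of a symmetric space. Hence at each point there are orthogonal decompositions
$$TM=V_0\oplus V_1\oplus\dots\oplus V_k,\qquad A=A_1+\dots+A_k,$$
where $V_0=\ker\Ric(A)$ is the nullity space of $A$, and $A_i$ is the curvature tensor of an irreducible symmetric space with tangent space $V_i$ of dimension $d_i\ge2$.

Fix $i\ge1$ and write $V=V_i$, $d=d_i$. Regard $A_i$ as a symmetric operator on $\Lambda^2V=\so(V)$, with image $\h$ and kernel $\m=\h^\perp$. We use the following standard facts \cite{Besse,Hel}.
\begin{itemize}
\item $\Ric(A_i)=\rho g$ with $\rho\ne0$, and $A_i/\rho$ is positive definite on $\h$. For a given $d$, the tensors $A_i/\rho$ form finitely many $\mathrm O(d)$-orbits.
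\item $\h$ is irreducible and equals the annihilator of $A_i$ in $\so(V)$. It is non-abelian if $d\ge3$. We have $\m=0$ if and only if $A_i=a_iI$ on $V$ for some $a_i$.
\item The centralizer of $\h$ in $\so(V)$ is the centre of $\h$. It is either $\Real J$ for a complex structure $J$, or zero, in which case we put $J=0$.
\end{itemize}
In particular there is a basis $\omega_\kappa$ of $\h$ with
\begin{equation}\label{basis}
A_i(Y,Z)/\rho=\sum_\kappa\ip{\omega_\kappa Z}{Y}\,\omega_\kappa,\qquad \sum_\kappa\omega_\kappa^2=-\id .
\end{equation}

After shrinking, the ranks of $A$ and $\Ric(A)$ and the number $k$ are constant. The symmetric endomorphisms that vanish on $V_0$ and commute with all $A(X,Y)$ then form a smooth bundle, spanned by the projections onto $V_1,\dots,V_k$. Thus the $V_i$ are smooth distributions. In an orthonormal frame of $V$ the tensor $A_i/\rho$ stays in a single orbit. So, if $\nabla'$ is the connection induced on $V$, then
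\begin{equation}\label{derA}
\nabla'_XA_i=\alpha(X)A_i+\eta_X\cdot A_i,\qquad \alpha=d\log|\rho|,\quad \eta_X\in\m .
\end{equation}

The next lemma is contained in the work of Nikolayevsky \cite{Nik}, where it is obtained from root systems with a separate treatment of rank one. We give a uniform proof.

\begin{lemma}\label{rigid}
Let $\eta:V\to\m$ be linear and $D_X=\eta_X\cdot A_i$. If $\cyc D_X(Y,Z)=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
Write $A$ for $A_i$ and assume $\rho=1$. In the expression
$$D_X(Y,Z)=[\eta_X,A(Y,Z)]-A(\eta_XY,Z)-A(Y,\eta_XZ)$$
the first term lies in $\m$ and the others lie in $\h$. Define elements of $V^{\otimes3}$ by
$$x(X,Y,Z)=\ip{\eta_XY}{Z},\quad y(X,Y,Z)=x(Y,Z,X),\quad z(X,Y,Z)=x(Z,X,Y),$$
and put $T=x+y$, so that $T(X,Y,Z)=\ip{\eta_XY-\eta_YX}{Z}$. Let $\omega^{(p)}$ denote the action of $\omega\in\h$ on the $p$-th factor, and let $\Omega_{pq}=-\sum_\kappa\omega_\kappa^{(p)}\omega_\kappa^{(q)}$. These operators are self-adjoint and $\Omega_{pp}=\id$.

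The $\h$-component of the hypothesis is $\cyc A(\eta_XY-\eta_YX,Z)=0$. By \eqref{basis}, it says that
$$\omega^{(1)}(y+z)+\omega^{(2)}(z+x)+\omega^{(3)}(x+y)=0\qquad(\omega\in\h).$$
Summing the squared norms over the $\omega_\kappa$ and using the cyclic symmetry, we get
$$|T|^2+2\ip{\Omega_{12}(y+z)}{z+x}=0.$$
The first Bianchi identity gives $\sum_\kappa\omega_\kappa Y\wedge\omega_\kappa Z=A(Y,Z)$, so $\Omega_{12}$ acts on $\Lambda^2V\otimes V$ as $-A\otimes\id$. Since $z\in\m\otimes V$, we have $\Omega_{12}z=0$. Hence
\begin{equation}\label{T}
|T|^2+2\ip{\Omega_{12}y}{x}=0.
\end{equation}

Next, $\Ric(D_X)=0$, so the contracted hypothesis reads $\sum_aD_{e_a}(e_a,Z)=0$ for an orthonormal basis $e_a$. Its $\m$-component is $\sum_\kappa[\eta_{\omega_\kappa Z},\omega_\kappa]=0$, that is, $(\Omega_{12}+\Omega_{13})x=0$. As $x$ is skew in its last two arguments, this gives $\ip{\Omega_{12}x}{x}=0$. The tensor $-y$ is obtained from $x$ by exchanging the first two arguments, so also $\ip{\Omega_{12}y}{y}=0$. Now \eqref{T} becomes
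$$0=|T|^2+\ip{\Omega_{12}T}{T}=\tfrac12\sum_\kappa\big|(\omega_\kappa^{(1)}+\omega_\kappa^{(2)})T\big|^2.$$
Thus each $2$-form $T(\cdot,\cdot,Z)$ is $\h$-invariant, and $T(X,Y,Z)=\ip{JX}{Y}\theta(Z)$ for a $1$-form $\theta$. Moreover,
$$2x(X,Y,Z)=T(X,Y,Z)-T(Y,Z,X)+T(Z,X,Y).$$
If $J=0$, we are done. Otherwise $\eta_X\perp J$ gives $0=2\sum_ax(X,e_a,Je_a)=-(d+2)\theta(X)$, and again $x=0$.
\end{proof}

\step{Step 2. The second Bianchi identity.}
The computations of this step follow the pattern of \cite{Szabo,Nik}. The identity reads
\begin{equation}\label{bianchi}
\cyc(\nabla_XA)(Y,Z)=-\cyc\lambda(X)\,Y\wedge Z .
\end{equation}
Let each of $Y,Z,U,W$ lie in one of $V_0,\dots,V_k$. Then $\ip{(\nabla_XA)(Y,Z)U}{W}=0$ unless three of these four vectors lie in the same $V_i$ with $i\ge1$.

Split $V_0$ into orthogonal lines, and call these lines and $V_1,\dots,V_k$ the \emph{blocks}. Take unit vectors $X,Y,Z$ from three different blocks, apply \eqref{bianchi} to $Z$ and pair with $Y$. The result is $\lambda(X)=0$. Hence:

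\smallskip
(A) \emph{If $\dim V_0+k\ge3$, then $\lambda=0$.}
\smallskip

Fix $V=V_i$, $i\ge1$. For $X\in V^\perp$ and $Y\in V$ put $s_XY=-(\nabla_YX)_V$, where a subscript denotes orthogonal projection. Let $Y,Z,U\in V$, apply \eqref{bianchi} to $U$ and pair with $W$. For the three indicated positions of $X$ and $W$ we obtain
\begin{align}
A(Y,Z)(\nabla_XW)_V&=-\ip XW\,(Y\wedge Z)(\grad L)_V &&(X,W\in V^\perp),\label{b1}\\
(\nabla'_XA_i)(Y,Z)-A(s_XY,Z)-A(Y,s_XZ)&=-\lambda(X)\,Y\wedge Z &&(X\in V^\perp,\ W\in V),\label{b2}\\
\cyc(\nabla'_XA_i)(Y,Z)&=-\cyc\lambda(X)\,Y\wedge Z &&(X,W\in V).\label{b3}
\end{align}

Suppose that $V\ne TM$ and $\m\ne0$. By \eqref{b1}, the vector $(\grad L)_V$ is annihilated by $\m$. The common kernel of $\m$ is a proper $\h$-invariant subspace, so $\lambda|_V=0$. By \eqref{derA}, the $\m$-component of \eqref{b2} is
$$[\eta_X,A(\omega)]=-\lambda(X)\,\omega_\m\qquad(\omega\in\so(V)).$$
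Taking $\omega\in\m$, we get $\lambda(X)=0$. Then $\eta_X$ commutes with $\h$, so $\eta_X\in\h\cap\m=0$. Hence:

\smallskip
(B) \emph{If $V\ne TM$ and $\m\ne0$, then $\lambda=0$ and $\eta_X=0$ for $X\in V^\perp$.}
\smallskip

Since $\h$ annihilates no non-zero vector of $V$, equation \eqref{b1} also gives:

\smallskip
(C) \emph{If $\lambda=0$, then $V^\perp$ is totally geodesic, i.e. $V$ is parallel along $V^\perp$.}
\smallskip

Finally we claim:

\smallskip
(D) \emph{If $\lambda=0$ and $d\ge3$, then $\eta=0$, $\alpha|_V=0$, and $s_X\in\Real\,\id+\Real J$ for all $X\in V^\perp$.}
\smallskip

Contracting \eqref{b3} twice gives $(d-2)\alpha|_V=0$. Lemma \ref{rigid} and (B) then give $\eta=0$. Put $s=s_X-\frac12\alpha(X)\id$. By \eqref{b2} and \eqref{basis}, $\omega s+s^t\omega=0$ for all $\omega\in\h$. That this forces $s\in\Real J$ is known from \cite{Szabo}; here is a short argument. Let $s_+$ and $s_-$ be the symmetric and skew parts of $s$. Then $\omega s_++s_+\omega=-[\omega,s_-]$, while
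$$\sum_\kappa\tr\big((\omega_\kappa s_++s_+\omega_\kappa)[\omega_\kappa,s_-]\big)=\sum_\kappa\tr\big([s_-,s_+]\,\omega_\kappa^2\big)=0.$$
So $s_-$ commutes with $\h$ and $s_+$ anticommutes with $\h$. Then $s_+$ both commutes and anticommutes with $[\h,\h]$. Since $[\h,\h]V=V$, we get $s_+=0$. This proves (D).

\step{Step 3. The case $\lambda\ne0$.}
By (A) and (B) there are three possibilities:
\begin{itemize}
\item $k=1$, $\dim V_0=1$ and $A_1=a_1I$;
\item $k=2$, $V_0=0$ and $A_i=a_iI$ on $V_i$;
\item $V_1=TM$ and $\m\ne0$.
\end{itemize}
We will use the curvature of a metric $g=u^{-2}g_0$. If $S$ is the Hessian endomorphism of $u$ with respect to $g_0$, and $\wedge$ refers to $g$, then
\begin{equation}\label{conf}
R(X,Y)=R_0(X,Y)+u\,(SX\wedge Y+X\wedge SY)-|du|_0^2\,X\wedge Y .
\end{equation}

In the first case, let $P$ be the projection onto $V_0$. Then
\begin{equation}\label{quasi}
R(X,Y)=(L+a_1)X\wedge Y-a_1(PX\wedge Y+X\wedge PY).
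\end{equation}
The Weyl tensor vanishes and $n\ge4$, so locally $g=u^{-2}|dx|^2$. By \eqref{conf}, $S=2p\,\id+fP$ for functions $p$ and $f\ne0$. For Euclidean orthonormal $v,w\in V_1$, the identity $(\partial_vS)(w,w)=(\partial_wS)(v,w)$ gives $\partial_vp=0$. Consider the polynomials
$$q^y(x)=u(y)+du_y(x-y)+p(y)|x-y|^2 .$$
The derivative of $q^y(x)$ with respect to $y$ in a direction $v$ equals $f\,Pv\cdot(x-y)+(\partial_vp)|x-y|^2$. This polynomial vanishes at $x=y$, and it is identically zero exactly when $v\in V_1$. So the map $y\mapsto q^y$ has rank one, $q^y=q_{t(y)}$ for a function $t$, and $u(y)=q_{t(y)}(y)$, $\partial_tq_{t(y)}(y)=0$. Differentiating twice gives
$$\Hess u=2p\,|dx|^2-(\partial_t^2q)\,dt\otimes dt,$$
so $\partial_t^2q\ne0$, and we have (I). Conversely, for a metric (I) this formula and \eqref{conf} show that $R$ has the form \eqref{quasi}, which satisfies \eqref{ps}.

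In the second case, \eqref{b1} shows that $V_1$ and $V_2$ are integrable and umbilical. So in adapted coordinates $(x,y)$,
$$g=e^{2\phi_1}g_1(x)+e^{2\phi_2}g_2(y).$$
We have $R(V_i,V_i)V_i\subset V_i$ and $d_i\ge2$. By the Codazzi equation the leaves have parallel mean curvature, which means that
$$\partial_x\partial_y\phi_1=\partial_x\phi_2\,\partial_y\phi_1=\partial_x\partial_y\phi_2 .$$
Thus $\phi_1-\phi_2$ is the sum of a function of $x$ and a function of $y$. Absorbing these into $g_1$ and $g_2$, we may assume $\phi_1=\phi_2=-\log u$. Then $\partial_x\partial_yu=0$, so $u=u_1(x)+u_2(y)$. By \eqref{conf}, the condition $R(X,Y)=L\,X\wedge Y$ for $X\in V_1$, $Y\in V_2$ says that $\Hess u_i$ is proportional to $g_i$ for both $i$. Given this, the condition $A_i=a_iI$ says that $g_i$ has pointwise constant curvature. By Schur's theorem this is (II). The same computation proves the converse.

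In the third case $g$ is Einstein. The tensor $R_{jabc}R_l{}^{abc}$ is $\h$-invariant, so it equals $\frac1n|R|^2g_{jl}$. On an Einstein manifold its divergence is $\frac14d|R|^2$, by the second Bianchi identity. If $n\ne4$, it follows that $|R|$ is constant, as observed in \cite{GW}. Then the norm of the Weyl tensor is constant. This norm is a fixed non-zero multiple of $|\rho|$, and $(n-1)L+\rho$ is the Einstein constant. So $L$ is constant, a contradiction.

Hence $n=4$, and $A$ is a non-zero multiple of the curvature tensor of $\mathbb{CP}^2$. The latter is $2I+W^+$, where $W^+$ has eigenvalues $4,-2,-2$. This gives (III). Conversely, the curvature tensor of a metric (III) is at each point a linear combination of $I$ and a curvature tensor of $\mathbb{CP}^2$, so it satisfies \eqref{ps}.

\step{Step 4. Warped products.}
From now on $L$ is constant and the dimension is arbitrary. Consider a metric $g_N+\sum\sigma_i^2g_i$ on $N\times F_1\times\dots\times F_k$. For $X,X'\in TN$, $Y,Z\in TF_i$ and $U\in TF_j$, $j\ne i$, its curvature is
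\begin{align*}
R(X,X')&=R^N(X,X'), & R(X,Y)&=-\sigma_i^{-1}(\nabla_X\grad\sigma_i)\wedge Y,\\
R(Y,U)&=-\frac{\ip{d\sigma_i}{d\sigma_j}}{\sigma_i\sigma_j}\,Y\wedge U, & R(Y,Z)&=R^{F_i}(Y,Z)-\frac{|d\sigma_i|^2}{\sigma_i^2}\,Y\wedge Z .
\end{align*}
So the conditions $A(TN,\cdot)=0$ and $A(TF_i,TF_j)=0$ for $i\ne j$ hold if and only if $R^N=L\,I$ and \eqref{sigma} holds. In that case each $c_i$ is constant, and as tensors of type $(1,3)$
\begin{equation}\label{fibre}
A|_{TF_i}=R^{F_i}-c_iI_{g_i}.
\end{equation}

For a $c$-factor, $R-cI$ is at each point the curvature tensor of a symmetric space. In case (c), it is a multiple of the Fubini--Study tensor on the contact distribution \cite{Blair}. Therefore the metrics (IV) are pseudo-symmetric.

Call a local decomposition of $M$ as a multiply warped product \emph{adapted} if $V_i\subset TF_i$ for $i=1,\dots,k$. We have just seen that an adapted decomposition automatically satisfies $R^N=L\,I$, \eqref{sigma} and \eqref{fibre}. It remains to find one whose fibres are $c_i$-factors.

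\step{Step 5. An adapted decomposition exists.}
If $L=0$, let $(C,\hat g)=(M,g)$. If $L\ne0$, let $C$ be the cone $(0,\infty)\times M$ with the metric $\hat g=L^{-1}dr^2+r^2g$, which is Lorentzian for $L<0$. The way we split this cone follows \cite{ACGL,Gallot}. The Euler field $e=r\partial_r$ satisfies $\hat\nabla e=\id$. For $X,Y,Z\in TM$,
$$\hat\nabla_XY=\nabla_XY-Lr\ip XY\partial_r,\qquad \hat R(X,Y)Z=A(X,Y)Z,\qquad \hat R(e,\cdot)=0 .$$
Lift the $V_i$ to $C$ and take orthogonal complements in $TC$. In all cases $\hat R(V_i,V_i^\perp)=0$, and by (C) the distribution $V_i$ is parallel along $V_i^\perp$. Dilations preserve these distributions and $\hat\nabla$, so we may work near a point with $r=1$.

Let $\mathcal E_i^p$ be the $C^\infty$-module generated by the fields $\hat\nabla_{X_1}\cdots\hat\nabla_{X_q}U$, where $q\le p$ and $X_1,\dots,X_q,U$ are sections of $V_i$. For sections $X$ of $V_i$ and $Y$ of $V_i^\perp$ we have
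$$\hat\nabla_Y\hat\nabla_X=\hat\nabla_X\hat\nabla_Y+\hat\nabla_{[Y,X]} .$$
By induction on $p$, $\hat\nabla_Y\mathcal E_i^p\subset\mathcal E_i^p$. Hence, after shrinking, $\bigcup_p\mathcal E_i^p$ spans a parallel distribution $E_i\supset V_i$. For $j\ne i$, $j\ge1$, the distribution $V_j^\perp$ contains $V_i$ and is parallel along $V_i$. So $E_i\perp V_j$, and since $E_i^\perp$ is parallel, $E_i\perp E_j$.

Suppose first that all $E_i$ are non-degenerate. By the de Rham--Wu theorem \cite{Wu}, locally $C=C_0\times C_1\times\dots\times C_k$ with $TC_i=E_i$ for $i\ge1$. For $L=0$ this is an adapted decomposition.

Let $L\ne0$. The component $e_i$ of $e$ in $E_i$ is a field on $C_i$ with $\hat\nabla e_i=\id$. The function $\hat g(e_i,e_i)$ has non-zero Hessian, so we may assume that it has no zeros. Then $C_i$ is locally a cone $\pm dr_i^2+r_i^2g_i$ over a manifold $F_i$, with $e_i=r_i\partial_{r_i}$. Since $V_i\perp e$, we have $V_i\subset TF_i$. Thus $C$ is a multiply warped product with fibres $F_i$, whose base is the product of $C_0$ and the $r_i$-intervals. The function $\hat g(e,e)$ is a function on this base, and $M$ is its regular level set $\hat g(e,e)=1/L$. This gives an adapted decomposition of $M$.

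Suppose now that some $E_i$ is degenerate. Then $L<0$, and $E_i\cap E_i^\perp$ is a parallel null line field orthogonal to $V_1,\dots,V_k$. The curvature annihilates it, so it is locally spanned by a parallel null field $v$. The function $f=\hat g(v,e)$ has gradient $v$ and satisfies $e(f)=f$. It has no zeros because $e$ is timelike. Changing the sign of $v$ if necessary, we get $f=r\sigma$ for a positive function $\sigma$ on $M$, and
$$\Hess\sigma=-L\sigma g,\qquad |d\sigma|^2=-L\sigma^2>0,\qquad d\sigma(V_j)=0\quad(j\ge1).$$
Therefore locally $g=dt^2+\sigma(t)^2g'$, and by Step 4 the curvature tensor of $g'$ is $A$. The case $L=0$ applies to $g'$ and gives $g'=g_0+g_1+\dots+g_k$. Then
$$g=(dt^2+\sigma^2g_0)+\sigma^2g_1+\dots+\sigma^2g_k$$
is an adapted decomposition.

By \eqref{fibre}, each fibre $F_i$ is of constant type $c_i$ and has $k=1$. Substituting an adapted decomposition of each $F_i$ into that of $M$ gives again an adapted decomposition of $M$, with a larger base. So it remains to treat the case $k=1$.

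\step{Step 6. The case $k=1$.}
Put $V=V_1$. If $d=2$, then $M$ itself is an $L$-factor of kind (d). Let $d\ge3$. By (C), $V_0$ is totally geodesic. By (D), there are sections $H,K$ of $V_0$, with $K=0$ if $J=0$, such that
$$B(Y,U):=(\nabla_YU)_{V_0}=\ip YU H+\ip{JY}UK,\qquad s_X=\ip HX\id+\ip KXJ$$
for $Y,U\in V$ and $X\in V_0$. Also $\nabla'(A/\rho)=0$. Hence $\nabla'J=0$, and the curvature $R'$ of $\nabla'$ takes values in $\h$.

Let $Y,Z,U\in V$, and let $\nabla^0$ be the connection induced on $V_0$. Since $(R(Y,Z)U)_{V_0}=0$, the expression $\ip ZU\nabla^0_YH+\ip{JZ}U\nabla^0_YK$ is symmetric in $Y$ and $Z$. Choose $Z\ne0$ orthogonal to $Y$ and $JY$, and take $U=Z$ and $U=JZ$. This gives
\begin{equation}\label{codazzi}
\nabla^0_YH=\nabla^0_YK=0\qquad(Y\in V).
\end{equation}

We use the theorem of Hiepko \cite{Hiepko}. It says that if a distribution $\mathcal D$ is integrable and umbilical with parallel mean curvature, and $\mathcal D^\perp$ is totally geodesic, then $M$ is locally a warped product $N\times_\sigma F$ with $TF=\mathcal D$. After shrinking, either $K\equiv0$ or $K$ has no zeros.

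Let $K\equiv0$. By \eqref{codazzi}, Hiepko's theorem applies to $\mathcal D=V$. We have $R^F=A+cI$ by \eqref{fibre}, and $A$ is parallel on $F$ by (D). So $F$ is locally symmetric. If $\m=0$, then $F$ is of kind (a). If $\m\ne0$, then
$$0=R^F(Y,Z)\cdot R^F=c\,(Y\wedge Z)\cdot A\qquad(Y,Z\in V)$$
forces $c=0$, and $F$ is of kind (b).

Let $K$ have no zeros, and put $\kappa=|K|$, $\xi=K/\kappa$. The $V$-component of $R(Y,Z)U$ gives the Gauss equation
$$R'(Y,Z)=A(Y,Z)+(L+|H|^2)\,Y\wedge Z+\ip HK(JY\wedge Z+Y\wedge JZ)+\kappa^2JY\wedge JZ .$$
Both $R'(Y,Z)$ and $A(Y,Z)$ lie in $\h$, so they commute with $J$. Taking $Z\perp Y,JY$, we obtain
\begin{equation}\label{HK}
L+|H|^2=\kappa^2,\qquad \ip HK=0 .
\end{equation}
It follows that $Y\wedge Z+JY\wedge JZ\in\h$ for all $Y,Z$. So $\h=\mathfrak u(V,J)$, and $A$ is a non-zero multiple of the Fubini--Study tensor of $(V,J)$.

For $X\in V_0$, the $V_0$-component of $R(X,Y)U$ gives $(\nabla_XB)(Y,U)-B(s_XY,U)=L\ip YUX$. That is,
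$$\nabla_XH=\ip HXH-\ip KXK+LX,\qquad \nabla_XK=\ip HXK+\ip KXH .$$
Together with \eqref{codazzi} and \eqref{HK}, this yields, for $X\in V_0$ and $Y\in V$,
$$\nabla_X\xi=\ip\xi XH,\quad \nabla_Y\xi=-\kappa JY,\quad \nabla_\xi H=-|H|^2\xi,\quad \nabla_YH=-|H|^2Y,\quad \xi(\kappa)=Y(\kappa)=0 .$$
Hence $\mathcal D=V\oplus\Real\xi$ is integrable and umbilical with parallel mean curvature $H$, and $\mathcal D^\perp$ is totally geodesic. So $M=N\times_\sigma F$ with $TF=\mathcal D$.

On each leaf of $\mathcal D$ the function $\kappa$ is constant and $\xi$ is a unit Killing field. By \eqref{HK}, the curvature of the leaf is $A+\kappa^2I$, and $c\,g_F=\kappa^2g|_{\mathcal D}$. In the metric $c\,g_F$, the unit Killing field $\xi/\kappa$ therefore satisfies $R(X,Y)\xi=(X\wedge Y)\xi$. This means that the metric is Sasakian. By the form of $A$, its $\varphi$-sectional curvature is independent of the direction and different from $1$. It is constant because $\dim F\ge5$, see \cite[Chapter 7]{Blair}. Thus $F$ is of kind (c). $\Box$

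\section{Proof of Proposition \ref{complete}}

Let $\nu$ be the minimum of $\dim V_0$, and let $G$ be the open set where it is attained. If $\nu=n$, then $M$ has constant curvature. Assume $\nu<n$.

On $G$ the distribution $V_0$ is totally geodesic and its leaves are complete \cite{Maltz}. For a unit vector $X\in V_0$, the splitting tensor $s_XY=-(\nabla_YX)_{V_0^\perp}$ on $V_0^\perp$ satisfies $s'=s^2+L\,\id$ along the geodesic tangent to $X$. Since $L>0$, a real eigenvalue would blow up in finite time. So $s_X$ has no real eigenvalues, see \cite{Ferus,GG}.

On a dense open subset of $G$ the metric has the form (IV) with $k\ge1$. For $X\in TN$, the operator $s_X$ acts on $V_1$ as the real scalar $-X(\sigma_1)/\sigma_1$. Hence $N$ is a point. Then \eqref{sigma} forces $k=1$, and $c_1=L\sigma_1^2>0$ excludes kind (b). For kind (d) we would have $\nu=n-2\ge2$. The linear map $V_0\to\so(2)$ sending $X$ to the skew part of $s_X$ would then have a kernel, and a symmetric $s_X$ has real eigenvalues. So either $\nu=0$ and the kind is (a), or $\nu=1$ and the kind is (c).

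In both cases $\Ric(A)$ is a non-zero locally constant multiple of the projection onto $V_0^\perp$ on this dense subset. By continuity it is a constant non-zero multiple of this projection on each component of $G$. Therefore $\dim V_0=\nu$ on the closure of the component, and $G=M$.

If $\nu=0$, then $M$ has constant curvature. If $\nu=1$, then a local unit section of $V_0$ is a Killing field on a dense set, hence everywhere. As in Step 6, it defines a Sasakian structure for the metric $Lg$. Its $\varphi$-sectional curvature is constant by continuity. $\Box$

\section{Proof of corollaries}

By Step 3, on a dense subset of $\{x\in\mathcal U\mid dL_x\ne0\}$ the curvature tensor is invariant under one of the groups of Corollary \ref{schur}. Since $\mathrm O(n)$ is compact, such invariance is a closed condition. The points where it fails thus form an open subset of $\mathcal U$ on which $dL=0$. This proves Corollary \ref{schur}.

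We turn to Corollary \ref{einstein}. Einstein metrics are analytic \cite{Besse}, so we may assume that no open subset of $M$ is locally symmetric. Then $\mathcal U$ is dense. The tensor $\Ric(A)$ is a multiple of $g$, and $A\ne0$ on $\mathcal U$, so $V_0=0$ there.

Suppose that $L$ is constant on an open subset of $\mathcal U$. Then in (IV) the base is a point, and each fibre is of kind (a), of kind (b) or a surface. So $g$ is locally an Einstein product of such fibres, hence locally symmetric, which was excluded. Therefore $dL\ne0$ on a dense open set, and we are in the second case of Step 3.

If $d_i\ge3$, then \eqref{b3} gives $d(a_i+L)=0$ on $V_i$. Since $\Lambda=(n-1)L+(d_i-1)a_i$, it follows that $dL=0$ on $V_i$. As $n\ge5$ and $dL\ne0$, we may assume that $d_1\ge3$ and $d_2=2$. By \eqref{b1}, $V_2$ is totally geodesic. So Hiepko's theorem gives $g=g_\Sigma+r^2g_\kappa$ over a surface $\Sigma$, and $\Hess r=-Lr\,g_\Sigma$. Because $L$ is not constant, $dr\ne0$ on a dense set. There $g_\Sigma=dr^2/\phi(r)+\phi(r)\,dt^2$ for a positive function $\phi$. The Einstein equation along the fibre is
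$$(n-3)(\kappa-\phi)-r\phi'=\Lambda r^2 .$$
Its solutions are the functions in the statement, and $\mu=0$ gives constant curvature. $\Box$

\begin{thebibliography}{99}

\bibitem{ACGL} D.~V.~Alekseevsky, V.~Cort\'es, A.~S.~Galaev, T.~Leistner, {\it Cones over pseudo-Riemannian manifolds and their holonomy.} J. Reine Angew. Math. 635 (2009), 23--69.

\bibitem{AG} V.~Apostolov, P.~Gauduchon, {\it Selfdual Einstein Hermitian four-manifolds.} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 203--243.

\bibitem{BDV} M.~Belkhelfa, R.~Deszcz, L.~Verstraelen, {\it Symmetry properties of Sasakian space forms.} Soochow J. Math. 31 (2005), 611--616.

\bibitem{Besse} A.~L.~Besse, {\it Einstein manifolds.} Springer, 1987.

\bibitem{Blair} D.~E.~Blair, {\it Riemannian geometry of contact and symplectic manifolds.} 2nd ed., Birkh\"auser, 2010.

\bibitem{BKV} E.~Boeckx, O.~Kowalski, L.~Vanhecke, {\it Riemannian manifolds of conullity two.} World Scientific, 1996.

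\bibitem{Cal} G.~Calvaruso, {\it Conformally flat pseudo-symmetric spaces of constant type.} Czechoslovak Math. J. 56 (2006), 649--657.

\bibitem{CY} B.-Y.~Chen, K.~Yano, {\it Hypersurfaces of a conformally flat space.} Tensor (N.S.) 26 (1972), 318--322.

\bibitem{DDV} J.~Deprez, R.~Deszcz, L.~Verstraelen, {\it Pseudo-symmetry curvature conditions on hypersurfaces of Euclidean spaces and on K\"ahlerian manifolds.} Ann. Fac. Sci. Toulouse (5) 9 (1988), 183--192.

\bibitem{Der} A.~Derdzi\'nski, {\it Self-dual K\"ahler manifolds and Einstein manifolds of dimension four.} Compositio Math. 49 (1983), 405--433.

\bibitem{Deszcz} R.~Deszcz, {\it On pseudosymmetric spaces.} Bull. Soc. Math. Belg. S\'er. A 44 (1992), 1--34.

\bibitem{DGHPZ} R.~Deszcz, M.~G{\l}ogowska, M.~Hotlo\'s, M.~Petrovi\'c-Torga\v{s}ev, G.~Zafindratafa, {\it On semi-Riemannian manifolds satisfying some generalized Einstein metric conditions.} arXiv:2306.16518.

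\bibitem{Ferus} D.~Ferus, {\it Totally geodesic foliations.} Math. Ann. 188 (1970), 313--316.

\bibitem{Gallot} S.~Gallot, {\it \'Equations diff\'erentielles caract\'eristiques de la sph\`ere.} Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 235--267.

\bibitem{GG} C.~Gorodski, F.~Guimar\~aes, {\it The $\kappa$-nullity of Riemannian manifolds and their splitting tensors.} arXiv:2204.04551.

\bibitem{GW} A.~Gray, T.~J.~Willmore, {\it Mean-value theorems for Riemannian manifolds.} Proc. Roy. Soc. Edinburgh Sect. A 92 (1982), 343--364.

\bibitem{HV} S.~Haesen, L.~Verstraelen, {\it Natural intrinsic geometrical symmetries.} SIGMA 5 (2009), 086.

\bibitem{Hel} S.~Helgason, {\it Differential geometry, Lie groups, and symmetric spaces.} Academic Press, 1978.

\bibitem{Hiepko} S.~Hiepko, {\it Eine innere Kennzeichnung der verzerrten Produkte.} Math. Ann. 241 (1979), 209--215.

\bibitem{KS} O.~Kowalski, M.~Sekizawa, {\it Pseudo-symmetric spaces of constant type in dimension three.} Rend. Mat. Appl. (7) 17 (1997), 477--512.

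\bibitem{Maltz} R.~Maltz, {\it The nullity spaces of curvature-like tensors.} J. Differential Geom. 7 (1972), 519--523.

\bibitem{Nik} Y.~Nikolayevsky, {\it Weyl--Schouten theorem for symmetric spaces.} arXiv:1107.4260.

\bibitem{Szabo} Z.~I.~Szab\'o, {\it Structure theorems on Riemannian spaces satisfying $R(X,Y)\cdot R=0$. I. The local version.} J. Differential Geom. 17 (1982), 531--582.

\bibitem{Tanno} S.~Tanno, {\it Sasakian manifolds with constant $\varphi$-holomorphic sectional curvature.} T\^ohoku Math. J. 21 (1969), 501--507.

\bibitem{Wu} H.~Wu, {\it On the de Rham decomposition theorem.} Illinois J. Math. 8 (1964), 291--311.

\end{thebibliography}

\end{document}
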